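\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\textit{\textbf{Proof of #1.}}}

\title{An optimal inverse Littlewood-Offord theorem in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an inverse Littlewood-Offord theorem for products of independent random
elements of an arbitrary group, with no assumption on their distributions. If the
product has an atom of mass $\rho$, then the sequence of factors splits into
$O(\rho^{-\eps})$ pieces. Each piece is a single factor or is governed by a coset
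nilprogression of size $O(\rho^{-1})$, provided that it is viewed from a moving
frame of boundedly many points. The motion of the frame cannot be dispensed with.
We deduce that the optimal size bound of Nguyen and Vu holds in all groups, as
does an inequality of Hal\'asz type. We also find the order of magnitude in the
Erd\H{o}s-Moser problem: $n^{-1/2}$ for general groups, $n^{-1}$ for torsion-free
groups and $n^{-3/2}$ for groups with unique roots.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent discrete random variables with values in a group $G$. We write
$$\rho(X)=\sup_{g\in G}\PP(X=g),\qquad \rho=\rho(X_1\cdots X_n).$$
Given a sequence $V_n=(g_1,\ldots,g_n)$ in $G$, we denote this quantity by $\rho(V_n)$ when each $X_k$ is uniform on $\{g_k^{-1},g_k\}$, and by $\rho^*(V_n)$ when each $X_k$ is uniform on $\{1,g_k\}$.

For non-zero real numbers Erd\H{o}s \cite{E}, sharpening a result of Littlewood and Offord \cite{LO}, proved that $\rho(V_n)\leq\binom{n}{\lfloor n/2\rfloor}2^{-n}$. Erd\H{o}s and Moser asked what happens if the numbers are distinct. S\'ark\"ozy and Szemer\'edi \cite{SS} showed that then $\rho(V_n)=O(n^{-3/2})$, and Stanley \cite{St} found the exact maximum. Hal\'asz \cite{H} obtained the bound $O(n^{-d/2})$ for genuinely $d$-dimensional sequences.

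Tao and Vu \cite{TV} explained such results by an \emph{inverse theorem}: large concentration forces arithmetic structure. Its optimal form is due to Nguyen and Vu \cite{NV}. If $G$ is torsion-free abelian, $\rho=\rho(V_n)\geq n^{-A}$ and $n^{\eps}\leq m\leq n$, then all but $m$ of the $g_k$ lie in a generalized arithmetic progression $Q$ of bounded rank $r$ with
\begin{equation}\label{NV}
|Q|=O(\rho^{-1}m^{-r/2}).
\end{equation}

The non-abelian theory was started by Tiep and Vu \cite{Tiep}, who extended Erd\H{o}s's bound to matrix groups up to a constant factor. Ju\v skevi\v cius and \v Semetulskis \cite{JS} then proved the optimal inequality in all groups. For matrices satisfying a non-degeneracy condition, Becker and Breuillard \cite{BB} obtained exponentially small bounds. On the inverse side, Tao \cite{Tao} used the structure theorem of Breuillard, Green and Tao \cite{BGT} to treat the case when the $X_k$ are symmetric and \emph{identically distributed}. This excludes the ordered products in $\rho(V_n)$ and $\rho^*(V_n)$.

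The closest earlier work on the general problem is a preprint of Nguyen \cite{Ng}. Assuming $\rho\geq n^{-A}$ and a lower bound on the atoms of the $X_k$, it states that for $n^{1-O(\eps)}$ consecutive indices the quotients of values of $X_k$ lie in boundedly many two-sided translates of a coset nilprogression of size $O(\rho^{-1})$. From this it derives $\rho^*(V_n)\leq n^{-1+o(1)}$ for distinct $g_k$.

Let us explain why neither statement can hold in this form. In the Klein bottle group $\langle a,b\mid bab^{-1}=a^{-1}\rangle$ take $g_k=a^kba^{-k}=a^{2k}b$. For independent uniform $\xi_k\in\{0,1\}$ we have
\begin{equation}\label{klein}
g_1^{\xi_1}\cdots g_n^{\xi_n}=ab^{\xi_1}ab^{\xi_2}\cdots ab^{\xi_n}a^{-n}=a^{y}b^{z}a^{-n},
\end{equation}
where $z=\xi_1+\cdots+\xi_n$ and $y=\sum_{k=0}^{n-1}(-1)^{\xi_1+\cdots+\xi_k}$. Both $y$ and $z$ have variance at most $n$. Now pass to the infinite dihedral group by putting $b^2=1$. The $g_k$ remain distinct, yet by Chebyshev's inequality $\rho^*(V_n)\geq cn^{-1/2}$. So a set of size $O(\rho^{-1})$ contains only $O(\sqrt n)$ of them. There is structure here, but it moves with $k$.

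In this paper we prove an inverse theorem that accounts for this motion. It describes the whole sequence and holds for all groups, all distributions and all values of $\rho$. We first recall some notation from \cite{BGT,Tao}.

For $N_1,\ldots,N_r>0$, the progression $P=P(u_1,\ldots,u_r;N_1,\ldots,N_r)$ is the set of values of words in which $u_i$ and $u_i^{-1}$ together occur at most $N_i$ times. It is a \emph{nilprogression} of rank $r$ if the $u_i$ generate a nilpotent group. Put $[g,h]=g^{-1}h^{-1}gh$. We say that $P$ has \emph{complexity at most $C$} if $r\leq C$ and $P$ is in $C$-normal form, that is,
\begin{itemize}
\item $[u_i^{\pm1},u_j^{\pm1}]\in P\bigl(u_{j+1},\ldots,u_r;\frac{CN_{j+1}}{N_iN_j},\ldots,\frac{CN_r}{N_iN_j}\bigr)$ for $i<j$ and all signs;
\item the products $u_1^{n_1}\cdots u_r^{n_r}$ with $|n_i|\leq N_i/C$ are distinct;
\item $C^{-1}\prod_i(2\lfloor N_i\rfloor+1)\leq|P|\leq C\prod_i(2\lfloor N_i\rfloor+1)$.
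\end{itemize}
A \emph{coset nilprogression} $HP$ is the preimage of a nilprogression $P$ in $N_G(H)/H$, where $H$ is a finite subgroup of $G$. Write $HP^{\lambda}$ for the result of replacing each $N_i$ by $\lambda N_i$, and let
$$\|g\|=\inf\{\lambda>0:g\in HP^{\lambda}\}\in[0,\infty],\qquad \dist(g,h)=\|gh^{-1}\|.$$
Then $\dist$ is a right-invariant pseudometric, and $HP$ is its unit ball about the identity.

A \emph{frame} of size $q$ is a tuple $T=(T(1),\ldots,T(q))$ of elements of $G$. In products of sets we identify it with the set of its entries. The distance between two frames of size $q$ is
$$D(T,T')=\min_{\pi\in S_q}\max_{i}\dist\bigl(T(i),T'(\pi i)\bigr).$$
We say that an interval of integers $I=(a,b]$ is \emph{$C$-guided} by $HP$ if $HP$ has complexity at most $C$ and there are deterministic frames $T_a,\ldots,T_b$ of the same size $q\leq C$ such that
\begin{gather}
\sum_{k\in I}\EE\min\bigl\{1,D(T_{k-1}X_k,T_k)^2\bigr\}\leq C,\label{energy}\\
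\PP\bigl(D(T_jX_{j+1}\cdots X_k,T_k)\leq 1\text{ for all }a\leq j\leq k\leq b\bigr)\geq\tfrac12.\label{confine}
\end{gather}
Thus a typical factor carries one frame to the next with an error of $O(|I|^{-1/2})$, and the errors do not build up. In the dihedral example (\ref{energy}) holds with $P=P(a;\sqrt n)$ and $T_k=(a^{-k},ba^{-k})$.

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $X_1,\ldots,X_n$ be independent discrete random variables in any group. Then $\{1,\ldots,n\}$ can be partitioned into a set $E$ and intervals $I_1,\ldots,I_s$ so that each $I_j$ is $C$-guided by a coset nilprogression $H_jP_j$ and
\begin{equation}\label{budget}
\sum_{j=1}^{s}|H_jP_j|^{\eps}+\sum_{k\in E}\rho(X_k)^{-\eps}\leq C\rho^{-\eps}.
\end{equation}
In particular, $s+|E|\leq C\rho^{-\eps}$ and $|H_jP_j|\leq C^{1/\eps}\rho^{-1}$ for all $j$.
\end{theorem}

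Conversely, by (\ref{confine}) the product over an interval that is $C$-guided by $HP$ has an atom of mass at least $1/(2C|HP|)$. So the size of the progressions is optimal up to the constant. The constant is ineffective, since it comes from \cite{BGT}.

For two-valued variables Theorem~\ref{main} gives exactly the bound (\ref{NV}).

\begin{corollary}\label{corNV}
Let $A\geq1$ and $0<\eps\leq1$, and let $m$ be sufficiently large in terms of $A$ and $\eps$. Suppose that each $X_k$ is uniform on two points and that $\rho\geq m^{-A}$. Then $\{1,\ldots,n\}$ splits into at most $m^{\eps}$ intervals. Each of them carries frames $T_k$ of size $O(1)$ and a coset nilprogression $HQ$ of nilpotency class $O(1)$ and some rank $r\leq4A$, with
$$|HQ|=O(\rho^{-1}m^{-r/2}).$$
For all but at most $m$ indices $k$ in total, both values $x$ of $X_k$ satisfy $T_{k-1}x\subset HQT_k$. The implied constants depend only on $A$ and $\eps$.
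\end{corollary}

We next turn to forward inequalities. For an integer $d\geq1$ let
$$\alpha_d(X)=1-\sup\PP(X\in\Gamma g),$$
where $g\in G$ and $\Gamma$ runs over the finitely generated subgroups with polynomial growth of degree less than $d$.

\begin{corollary}\label{corH}
There is a constant $C_d$, depending only on $d$, such that in every group
$$\rho\leq C_d\bigl(\alpha_d(X_1)+\cdots+\alpha_d(X_n)\bigr)^{-d/2}.$$
\end{corollary}

One may of course group consecutive factors before applying this. The exponent is attained by the simple random walk on $\Z^d$. The corollary is a common relative of the bounds of Hal\'asz \cite{H} and Varopoulos \cite{VSC}. Compared with \cite[Theorem 1.16]{Tao}, it needs neither symmetry nor equal distributions, and it loses no $\eps$ in the exponent.

A group has \emph{unique roots} if $g^j=h^j$ with $j\geq1$ implies $g=h$. Free groups, torsion-free nilpotent groups and, more generally, all bi-orderable groups have this property.

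\begin{corollary}\label{corEM}
There is an absolute constant $C$ such that the following holds for every sequence $V_n$ of distinct elements of a group $G$.
\begin{itemize}
\item[(i)] If $G$ is torsion-free, then $\rho^*(V_n)\leq Cn^{-1}$.
\item[(ii)] If $G$ has unique roots, then $\rho(V_n)\leq Cn^{-3/2}$ and $\rho^*(V_n)\leq Cn^{-3/2}$.
\end{itemize}
\end{corollary}

Part (i) is sharp by (\ref{klein}), and part (ii) is sharp already in $\Z$. In the remaining cases distinctness does not improve on the order $n^{-1/2}$. For $\rho^*$ in general groups this is the dihedral example. For $\rho$ in torsion-free groups, note that the elements $g_k$ in (\ref{klein}) all have the same central square $b^2$, so that $\rho(V_n)=\binom{n}{\lfloor n/2\rfloor}2^{-n}$.

\medskip
\textbf{Remark 1.} The number of pieces in Theorem~\ref{main} cannot be bounded. Let $G$ be the free product of $t$ groups $\{1,w_i\}$ of order two. Cut $\{1,\ldots,n\}$ into $t$ equal blocks, and let $X_k$ be uniform on $\{1,w_i\}$ in the $i$-th block. Then $\rho=2^{-t}$. In a $C$-guided interval, all but $2C$ indices satisfy $D(T_{k-1}x,T_k)<1$ for both values $x$. Along a run of such indices the set $\langle HP\rangle T_k$ is constant and is stabilized by the $w_i$ that occur. Its stabilizer has polynomial growth by Lemma~\ref{stab} below, so it contains at most two of the $w_i$. Hence a guided interval meets $O_C(1)$ blocks, and $s+|E|\geq c\log(1/\rho)$. In particular, $\rho\geq1/n$ does not guarantee a guided interval of length comparable to $n$.

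\medskip
Our proof has three parts. An induction on intervals reduces the problem to stretches along which the $\ell^2$ norm of the distribution barely changes. On such a stretch Tao's theorem on \emph{sets} of polynomial growth supplies a progression and one fixed frame. The moving frames are then obtained by running a voter model on the points of that frame. This is the main new step, and it leads to the square sum in (\ref{energy}).

Measuring an element by how far it moves a convolution in $\ell^2$ is an idea from \cite{Tao,Ng}. The recentring of non-commuting factors goes back to Csisz\'ar \cite{Cs}, and the duality between the voter model and coalescing walks is classical \cite{HL}. The gradient lemma of Dolgopyat and Sarig \cite{DS} for real functionals of Markov chains is similar in spirit to (\ref{energy}).

\section{An open problem}

Theorem~\ref{main} and Remark 1 leave a gap between a power and a logarithm.

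\medskip
\textbf{Problem}. Is there a constant $C$ such that a set $E$ and $C$-guided intervals $I_1,\ldots,I_s$, with progressions of size at most $C\rho^{-1}$, can always be chosen to partition $\{1,\ldots,n\}$ with $s+|E|\leq C(\log(2/\rho))^{C}$?

\medskip
We also do not know the best constants in Corollary~\ref{corEM}. Stanley's exact bound does not survive even in the free group on $a$ and $w$. With $b=w^{-1}aw$, the sequence $V_6=(1,a,a^{-1},w,b,b^{-1})$ has $\rho^*(V_6)=12/64$, while the maximum for six distinct real numbers is $10/64$.

\section{Proofs}

The main external result that we use is the symmetric case of \cite[Theorem 1.7]{Tao}.

\begin{theorem}[Tao]\label{tao}
For every $\kappa>0$ there is a positive integer $M=M(\kappa)$ such that the following holds for all sufficiently large integers $N$. Let $U$ be a finite symmetric subset of a group, with $1\in U$ and $|U^N|\leq N^{\kappa}|U|$. Then there are a coset nilprogression $HP\subset U^{MN}$ of complexity at most $M$ and a frame $T$ of size at most $M$ such that $D(Tg,T)\leq M/N$ for all $g\in U$.
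\end{theorem}

Our $T$ is the set $X^{-1}$ of \cite{Tao}, and $D(Tg,T)$ is the quantity written there as $\|g\|_{HP,X}$. We begin with some properties of the norm. They are variants of facts used in \cite{BGT,Tao,Ng}, and we prove them for completeness.

\begin{lemma}\label{norm}
For every $M\geq1$ there are $B\geq1$ and $0<\delta\leq1$ such that every coset nilprogression $HP$ of complexity at most $M$ has the following properties.
\begin{itemize}
\item[(i)] If $\|h\|\leq1$, then $\|hgh^{-1}\|\leq B\|g\|$.
\item[(ii)] If $0<\lambda\leq\delta$ and $r(\lambda)=|\{i:\lambda N_i\geq1\}|$, then $|HP^{\lambda}|\leq B\lambda^{r(\lambda)}|HP|$.
\item[(iii)] If $\|g^j\|\leq\delta$ for $j=1,\ldots,m$, then $\|g\|\leq B/m$.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{norm}}
We work modulo $H$. Give the letters $u_i^{\pm1}$ index $i$ and weight $1/N_i$. Let $\ell_i(g)$ be the least total weight of a word for $g$ in letters of index at least $i$, and put $\ell=\ell_1$. Then $\|g\|\leq\ell(g)\leq M\|g\|$.

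By the normal form, the commutator of two letters of weights $\omega,\omega'$ is a word of weight at most $M^2\omega\omega'$ in letters whose indices exceed both of theirs. As $y^{-1}vy=v[v,y]$, conjugation by a letter of weight $\omega$ multiplies each $\ell_i$ by at most $1+M^2\omega$. Hence
\begin{equation}\label{conj}
\ell_i(h^{-1}gh)\leq e^{M^2\ell(h)}\ell_i(g),
\end{equation}
which gives (i). From (\ref{conj}) and the identity $[vv',y]=v'^{-1}[v,y]v'[v',y]$ we also get
\begin{equation}\label{comm}
\ell_{i+1}([w,u_i^{\pm1}])\leq K'/N_i\quad\text{whenever }\ell(w)\leq1,\qquad K'=M^2e^{M^2}.
\end{equation}

For $x\in\R^r$ with all $x_iN_i\in\Z$, write $u(x)=u_1^{x_1N_1}\cdots u_r^{x_rN_r}$ and $|x|=\sum|x_i|$. Put $K_{r+1}=1$ and $K_i=1+K'K_{i+1}$. We claim that if $|x|+K_i\ell_i(g)\leq1$, then $u(x)g=u(x')$ for some $x'$ with
$$|x'-x|\leq K_i\ell_i(g),\qquad x'_l=x_l\ \text{ for }l<i,$$
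and that for $g=u_i^{\pm1}$ with $|x|+K_i/N_i\leq1$ there is such an $x'$ with $|x'-x|\leq K_i/N_i$ and $x'_i=x_i\pm1/N_i$.

We use downward induction on $i$, the case $i=r+1$ being trivial. It is enough to append the letters of a word for $g$ one at a time, and letters of index greater than $i$ are covered by the induction hypothesis. For $u_i^{\pm1}$, let $w$ be the product of the last $r-i$ factors of $u(x)$, and let $e_i$ be the $i$-th unit vector. Then
$$u(x)u_i^{\pm1}=u(x\pm e_i/N_i)\,[w,u_i^{\pm1}],$$
and the claim follows from (\ref{comm}) and the induction hypothesis.

Let $K=K_1$ and $\delta=1/(2K^2M^2)$. Taking $x=0$, we see that every $g$ with $\|g\|\leq\delta$ equals $u(x')$ for some $|x'|\leq KM\|g\|$. Hence $|P^{\lambda}|\leq(3KM)^M\prod_i\max\{1,\lambda N_i\}$ for $\lambda\leq\delta$. Since $|P|\geq M^{-1}\prod_i\max\{1,N_i\}$, we obtain (ii).

For (iii), write $g^j=u(x^{(j)})$ with $|x^{(j)}|\leq KM\delta$ for $0\leq j\leq m$, and put $z=x^{(1)}$. For $j<m$ append the letters of $u(z)$ to $u(x^{(j)})$. The coordinate vector stays in the set $|x|\leq2K^2M\delta=1/M$, on which $u$ is injective, so it ends at $x^{(j+1)}$. Letters of index greater than $l$ leave the $l$-th coordinate unchanged. Those of index $l$ add $z_l$ to it, and those of index $i<l$ change it by at most $K|z_i|$. Summing over $j$ we get
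$$m|z_l|\leq1+mK\sum_{i<l}|z_i|.$$
By induction on $l$ this gives $\|g\|\leq|z|=O_M(1/m)$.\qed

\medskip
We now turn the conclusion of Theorem~\ref{tao} into a local action of $U$ on a finite set. Permutations of $[q]=\{1,\ldots,q\}$ will act on the right.

\begin{lemma}\label{action}
In the setting of Theorem~\ref{tao}, with $N$ large enough in terms of $\kappa$, there are points $t_1,\ldots,t_q$ with $1\leq q\leq M$ and a map $\sigma:U\to S_q$ such that
\begin{itemize}
\item[(i)] $\dist(t_cg,t_{c\sigma(g)})\leq1/3$ for all $g\in U$ and $c\in[q]$;
\item[(ii)] $\sigma(gh)=\sigma(g)\sigma(h)$ whenever $g,h,gh\in U$;
\item[(iii)] if $g,g^2,\ldots,g^m\in U$ and $c\sigma(g)=c$, then $\|t_cgt_c^{-1}\|\leq B/m$.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{action}}
With $\tau=M/N$, every point of $TU$ is within $\tau$ of $T$. If two points of $T$ are within $3\tau$ of each other, delete one of them and replace $\tau$ by $4\tau$. This preserves the property. We end with points $t_1,\ldots,t_q$ at mutual distances greater than $3\tau$, where $\tau\leq4^MM/N\leq\min\{\delta,1/3\}$.

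For $g\in U$ let $t_{c\sigma(g)}$ be the unique one of these points within $\tau$ of $t_cg$. By right invariance $\sigma(g)$ is injective, and (i) holds. If $g,h,gh\in U$, then $t_cgh$ is within $2\tau$ of $t_{c\sigma(g)\sigma(h)}$ and within $\tau$ of $t_{c\sigma(gh)}$, which proves (ii). In (iii) every $\sigma(g^j)$ with $j\leq m$ fixes $c$. Thus $\|(t_cgt_c^{-1})^j\|\leq\delta$, and Lemma~\ref{norm}(iii) applies.\qed

\medskip
The next proposition is the core of the argument.

\begin{proposition}\label{core}
Let $\kappa>0$ and $M=M(\kappa)$. Let $N$ be large enough in terms of $\kappa$, and put $\gamma=(MN)^{-3}$. Let $\mu$ be the distribution of $X_1\cdots X_n$, and suppose that a discrete probability measure $f$ on $G$ satisfies
\begin{equation}\label{hyp}
\|f*\mu\|_2^2\geq(1-\gamma)\|f\|_2^2,\qquad\|\mu\|_2^2\leq\tfrac14N^{\kappa}\|f\|_2^2.
\end{equation}
Then $(0,n]$ is $C$-guided by a coset nilprogression of size at most $2\|f\|_2^{-2}$, where $C$ depends only on $\kappa$.
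\end{proposition}

\pf{Proposition~\ref{core}}
For $\psi\in\ell^2(G)$ let $\psi g$ be the translate $x\mapsto\psi(xg^{-1})$. Put
$$\varphi=f/\|f\|_2,\qquad\nu(g)=\|\varphi g-\varphi\|_2,\qquad\eta=\frac1{MN},\qquad\theta=\frac{\eta}{6},$$
and let $U=\{g:\nu(g)\leq\eta\}$. Then $\gamma=\eta^3$, $\nu(g^{-1})=\nu(g)$ and $\nu(gh)\leq\nu(g)+\nu(h)$. We assume that $N\geq288$, so that $\gamma\leq\theta^2$.

\medskip
\emph{Step 1. The progression.}
If $\nu(g)\leq1$, then $\langle\varphi g,\varphi\rangle\geq1/2$. Since $\sum_g\langle\varphi g,\varphi\rangle=\|f\|_2^{-2}$, it follows that $|U^{MN}|\leq2\|f\|_2^{-2}$. If $S$ and $S'$ are independent with distribution $\mu$, then
$$\EE\,\nu(SS'^{-1})^2=\EE\|\varphi S-\varphi S'\|_2^2=2\bigl(1-\|\varphi*\mu\|_2^2\bigr)\leq2\gamma.$$
Hence $SS'^{-1}\in U$ with probability at least $1/2$. The atoms of $SS'^{-1}$ have mass at most $\|\mu\|_2^2$, so by (\ref{hyp})
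$$|U|\geq\tfrac12\|\mu\|_2^{-2}\geq2N^{-\kappa}\|f\|_2^{-2}\geq N^{-\kappa}|U^N|.$$
Theorem~\ref{tao} and Lemma~\ref{action} now provide $HP$ with $|HP|\leq2\|f\|_2^{-2}$, the points $t_1,\ldots,t_q$ and the map $\sigma$. We set $\sigma(g)$ equal to the identity for $g\notin U$.

Call a finite sequence $y_1,\ldots,y_k$ \emph{tame} if every product $y_iy_{i+1}\cdots y_j$ of consecutive terms lies in $U$. For a tame sequence $\sigma(y_1\cdots y_k)=\sigma(y_1)\cdots\sigma(y_k)$.

\medskip
\emph{Step 2. Recentring.}
Let $S_k=X_1\cdots X_k$ and $v_k=\|\EE\varphi S_k\|_2^2$, so that $1=v_0\geq v_1\geq\cdots\geq v_n\geq1-\gamma$. As $\EE\|\varphi S_k-\EE\varphi S_k\|_2^2=1-v_k\leq\theta^2$, there are $p_k\in G$ with $p_0=1$ and $\|\varphi p_k-\EE\varphi S_k\|_2\leq\theta$. Define
$$Y_k=p_{k-1}X_kp_k^{-1},\qquad W_{j,k}=Y_{j+1}\cdots Y_k,\qquad\varphi_k=\EE\varphi W_{0,k}.$$
Then $\|\varphi_k-\varphi\|_2\leq\theta$ and $\|\varphi_k\|_2^2=v_k$. It suffices to find frames $T_k$ for the variables $Y_k$, because by right invariance the frames $T_kp_k$ then serve for the $X_k$.

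Fix $k$. As $j$ decreases from $k$ to $0$, the vectors $\varphi_jW_{j,k}$ form a martingale that starts at $\varphi_k$, and $\|\varphi_jW_{j,k}\|_2^2=v_j$. Let $J\leq k$ be a stopping time for this backward filtration, possibly enlarged by independent randomness, and put
$$\Delta=\max_{J\leq j\leq k}\|\varphi_jW_{j,k}-\varphi_k\|_2.$$
Optional stopping and Doob's inequality give
\begin{equation}\label{doob}
\EE\Delta^2\leq4\,\EE(v_J-v_k).
\end{equation}
If $\Delta\leq\theta$, then $\nu(W_{j,k})\leq3\theta$ for $J\leq j\leq k$. Since $W_{i,j}=W_{i,k}W_{j,k}^{-1}$, the sequence $Y_{J+1},\ldots,Y_k$ is then tame. Taking $J=0$ and $k=n$ we obtain
\begin{equation}\label{tame}
\PP(Y_1,\ldots,Y_n\text{ is not tame})\leq\frac{4\gamma}{\theta^2}=144\eta\leq\frac1{2M}.
\end{equation}

\medskip
\emph{Step 3. Two walks between consecutive meetings.}
Let $(Y'_j)$ be an independent copy of $(Y_j)$. For $1\leq k\leq n$ and $b\in[q]$, run two paths backwards from $b_k=b'_k=b$ by the rule
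$$b_{j-1}=b_j\sigma(Y_j)^{-1},\qquad b'_{j-1}=b'_j\sigma(Y'_j)^{-1}.$$
Let $J=J(k,b)$ be the largest $j<k$ with $b_j=b'_j$. If there is no such $j\geq0$, put $J=0$, call $(k,b)$ a \emph{miss}, and set $Z(k,b)=1$. Otherwise put
$$c=b_J,\quad W=Y_{J+1}\cdots Y_k,\quad W'=Y'_{J+1}\cdots Y'_k,\quad g=WW'^{-1},$$
and set $Z(k,b)=\min\{1,\|t_cgt_c^{-1}\|\}$. We claim that
\begin{equation}\label{exc}
\sum_{k,b}\EE Z(k,b)^2\leq q^2(1+8B^2).
\end{equation}

Fix all the variables. There are $q^2$ pairs of forward paths on $[q]$ starting at time $0$, with one path driven by the $\sigma(Y_j)$ and the other by the $\sigma(Y'_j)$. Each $(k,b)$ is a meeting of exactly one pair. If a pair meets at the positive times $k_1<k_2<\cdots$, then the corresponding values of $J$ are $0,k_1,k_2,\ldots$, and only the first meeting can be a miss. So there are at most $q^2$ misses, and by telescoping
\begin{equation}\label{tele}
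\sum_{k,b}(v_{J(k,b)}-v_k)\leq q^2\gamma.
\end{equation}

Let $\Delta^*=\Delta^*(k,b)$ be the larger of the two quantities $\Delta$ from Step 2, formed with $Y$ and with $Y'$ for the stopping time $J(k,b)$. By (\ref{doob}) and (\ref{tele}) we have $\sum_{k,b}\EE(\Delta^*)^2\leq8q^2\gamma\leq8q^2\theta^2$. Thus (\ref{exc}) will follow once we show that
\begin{equation}\label{escape}
Z(k,b)\leq B\Delta^*/\theta\quad\text{unless }(k,b)\text{ is a miss}.
\end{equation}

We may assume that $\Delta^*\leq\theta$. Then $Y_{J+1},\ldots,Y_k$ and $Y'_{J+1},\ldots,Y'_k$ are tame, so $c\sigma(W)=b=c\sigma(W')$. Also $\nu(g)\leq6\theta$. Therefore $g\in U$, and $\sigma(g)=\sigma(W)\sigma(W')^{-1}$ fixes $c$. Moreover
$$\|\varphi_Jg-\varphi_J\|_2=\|\varphi_JW-\varphi_JW'\|_2\leq2\Delta^*,$$
whence $\nu(g^i)\leq2\theta+2i\Delta^*$ for all $i\geq1$. So $g^i\in U$ for $i\leq2\theta/\Delta^*$. Lemma~\ref{action}(iii) with $m=\lfloor2\theta/\Delta^*\rfloor\geq\theta/\Delta^*$, or with arbitrarily large $m$ if $\Delta^*=0$, gives (\ref{escape}).

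\medskip
\emph{Step 4. The frames.}
For every $k$ and $b\in[q]$ let $Y_k^b$ be a copy of $Y_k$, with all these copies independent of each other and of $(Y_j)$. Define random frames by $T_0(b)=t_b$ and
$$T_k(b)=T_{k-1}\bigl(b\sigma(Y_k^b)^{-1}\bigr)\,Y_k^b.$$
We call $(k-1,b\sigma(Y_k^b)^{-1})$ the parent of $(k,b)$. Following the parents of $(k,b)$ back to time $0$, we read off a sequence $y_1,\ldots,y_k$, which we call its \emph{history}. It is distributed as $Y_1,\ldots,Y_k$, and
$$T_k(b)=t_ay_1\cdots y_k,\qquad\text{where }a\sigma(y_1)\cdots\sigma(y_k)=b.$$

Let $\mathcal G$ be the event that all histories are tame. By Lemma~\ref{action}(i), on $\mathcal G$ we have
\begin{equation}\label{near}
\dist(T_k(b),t_b)\leq\tfrac13\quad\text{for all }k\text{ and }b.
\end{equation}
We claim that $\PP(\mathcal G)\geq1/2$. If $\mathcal G$ fails, let $(k,c)$ be the lexicographically first pair whose history is not tame. This pair is determined by the variables of times at most $k$. Choose $b\in[q]$ uniformly and independently of everything else. The transition matrices from child to parent are averages of permutation matrices. Hence the ancestor of $(n,b)$ at time $k$ is uniform and independent of those variables. If this ancestor is $(k,c)$, then the history of $(n,b)$ is not tame. So (\ref{tame}) gives $(1-\PP(\mathcal G))/q\leq1/(2M)$, as claimed.

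Since $\sigma(Y_k)$ is a permutation, we have
$$\min\{1,D(T_{k-1}Y_k,T_k)^2\}\leq\sum_{b}\min\{1,d_{k,b}^2\},$$
where $d_{k,b}=\dist\bigl(T_{k-1}(b\sigma(Y_k)^{-1})Y_k,\;T_k(b)\bigr)$.

Fix $k$ and $b$, and follow two lines backwards from $(k,b)$. The first makes its first step with $Y_k$, the second with $Y_k^b$, and afterwards both follow parents. Until they meet they use distinct, independent variables. So up to their meeting they have the same joint distribution as the two paths of Step 3. Define $\widetilde Z(k,b)$ from these lines just as $Z(k,b)$ was defined there.

If the lines first meet at $(J,c)$, then the two points in $d_{k,b}$ are $T_J(c)W$ and $T_J(c)W'$. Hence $d_{k,b}=\|T_J(c)\,WW'^{-1}\,T_J(c)^{-1}\|$. By (\ref{near}) and Lemma~\ref{norm}(i), on $\mathcal G$ we have $\min\{1,d_{k,b}\}\leq B\widetilde Z(k,b)$. This is also true, trivially, if the lines never meet. Now (\ref{exc}) yields
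$$\EE\Bigl[1_{\mathcal G}\sum_{k=1}^n\min\{1,D(T_{k-1}Y_k,T_k)^2\}\Bigr]\leq B^2q^2(1+8B^2).$$
The frames and the event $\mathcal G$ are independent of $(Y_k)$, and $\PP(\mathcal G)\geq1/2$. We can therefore fix an outcome of the $Y_k^b$ in $\mathcal G$ for which (\ref{energy}) holds with $C=2B^2M^2(1+8B^2)$.

Finally, by (\ref{tame}) the sequence $Y_1,\ldots,Y_n$ is tame with probability at least $1/2$. In that case, (\ref{near}) and Lemma~\ref{action}(i) give
$$D(T_jW_{j,k},T_k)\leq D(T_j,T_0)+D(T_0W_{j,k},T_0)+D(T_0,T_k)\leq1$$
for all $j\leq k$. This is (\ref{confine}).\qed

\pf{Theorem~\ref{main}}
We may assume that $\eps\leq1$, since the case $\eps=1$ implies the result for larger $\eps$. Take $\kappa=4/\eps$ and $M=M(\kappa)$. Fix $N\geq48M^3/\eps$ large enough for Proposition~\ref{core}, and put $\gamma=(MN)^{-3}$ and $L=3/(\eps\gamma)$. Then $4LN^{-4}\leq1/4$.

For an interval $I$ let $\mu_I$ be the distribution of the product over $I$, and let $R(I)=\|\mu_I\|_2^{-2}$. By Young's inequality $R$ is increasing with respect to inclusion. Define the \emph{cost} of a partition of $I$ into guided intervals and a set $E$ to be
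$$\sum_j|H_jP_j|^{\eps}+\sum_{k\in E}R(\{k\})^{\eps}.$$
We show by induction on $|I|$ that $I$ has a partition of cost at most $6L\,R(I)^{\eps}$. The empty interval has cost $0$.

Let $I=(a,b]$ and $R=R(I)$. Let $k_1$ be the least $k\in I$ with $R((a,k])^{\eps}\geq R^{\eps}/4$. Given $k_i$, let $k_{i+1}$ be the least $k\in I$ with $R((a,k])>R((a,k_i])/(1-\gamma)$, as long as there is one. This produces at most $1+(\log4)/(\eps\gamma)\leq L$ indices. We put them into $E$, at a cost of at most $R^{\eps}$ each.

The interval $(a,k_1-1]$ is either empty or has $R((a,k_1-1])^{\eps}<R^{\eps}/4$. By induction it has a partition of cost at most $6LR^{\eps}/4$.

What remains of $I$ consists of at most $L$ intervals $J$, each immediately following some $k_i$. For such a $J$, the first inequality in (\ref{hyp}) holds with $f=\mu_{(a,k_i]}$ and $\mu=\mu_J$. If the second holds too, then by Proposition~\ref{core} the interval $J$ is guided by a progression of size at most $2R$, at a cost of at most $2R^{\eps}$. Otherwise $R(J)<4N^{-\kappa}R$. Then $R(J)^{\eps}\leq4N^{-4}R^{\eps}$, and we apply the induction hypothesis to $J$. The total cost is at most
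$$\Bigl(L+\frac{6L}4+2L+6L\cdot4LN^{-4}\Bigr)R^{\eps}\leq6LR^{\eps},$$
which completes the induction.

It remains to pass from $R$ to $\rho$. Since $R((0,n])\geq\rho^{-1}$, there is a least $k\geq1$ with $R((0,k])\geq\rho^{-1}$. Then $R((0,k-1])\leq\rho^{-1}$. By the Cauchy-Schwarz inequality,
$$\rho\leq\|\mu_{(0,k]}\|_2\|\mu_{(k,n]}\|_2\leq\rho^{1/2}\|\mu_{(k,n]}\|_2,$$
so $R((k,n])\leq\rho^{-1}$ as well. We partition these two intervals as above and add $k$ to $E$. As $\rho(X_k)\geq\rho$, and $\rho(X_i)^{-1}\leq R(\{i\})$ for all $i$, we obtain (\ref{budget}).\qed

\medskip
For the corollaries we need a simple observation about frames. If $\Lambda$ is a subgroup containing all elements of norm at most $\lambda$, then $D(T,T')\leq\lambda$ implies $\Lambda T=\Lambda T'$.

\begin{lemma}\label{stab}
Let $\Lambda$ be a finitely generated subgroup with polynomial growth of degree $d$, and let $T$ be a frame. Then $\Gamma=\{g:\Lambda Tg=\Lambda T\}$ has a subgroup of finite index that is conjugate to a subgroup of $\Lambda$. In particular, $\Gamma$ is finitely generated and has polynomial growth of degree at most $d$.
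\end{lemma}

\pf{Lemma~\ref{stab}}
The group $\Gamma$ permutes the finitely many cosets $\Lambda t$ with $t\in T$, and the stabilizer of $\Lambda t$ is $\Gamma\cap t^{-1}\Lambda t$. The last assertion holds because $\Lambda$ is virtually nilpotent, so that all its subgroups are finitely generated.\qed

\medskip
Suppose that each $X_k$ is uniform on at most two points. For $k$ in a $C$-guided interval $I$, let $c_k$ be the maximum of $D(T_{k-1}x,T_k)$ over the values $x$ of $X_k$. By (\ref{energy}),
\begin{equation}\label{cheb}
|\{k\in I:c_k\geq\lambda\}|\leq2C\lambda^{-2}\qquad\text{for }0<\lambda\leq1.
\end{equation}

\pf{Corollary~\ref{corNV}}
Apply Theorem~\ref{main} with exponent $\eps'=\eps/(2A)$. Then $s+|E|\leq Cm^{\eps/2}\leq\min\{m^{\eps},m/2\}$. We treat the points of $E$ as intervals of length one with the trivial progression, and count them as exceptional. Put
$$R_j=|H_jP_j|,\qquad\omega_j=(\rho R_j)^{\eps'},\qquad\lambda_j=2C(m\omega_j)^{-1/2}.$$
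Then $\sum\omega_j\leq C$ and $\omega_j\geq m^{-1/2}$, so $\lambda_j=O(m^{-1/4})$. By (\ref{cheb}), at most $m\omega_j/(2C)$ indices of $I_j$ have $c_k\geq\lambda_j$, which makes at most $m/2$ in total. For all the other indices we have $T_{k-1}x\subset H_jP_j^{\lambda_j}T_k$.

Let $Q_j$ be $P_j^{\lambda_j}$ with the generators satisfying $\lambda_jN_i<1$ omitted, which does not change the set. Let $r$ be its rank. By Lemma~\ref{norm}(ii) we have $1\leq|H_jQ_j|=O(\lambda_j^rR_j)=O(m^{A-r/4})$, so $r\leq4A$ for large $m$. Therefore
$$|H_jQ_j|=O\bigl(\rho^{-1}m^{-r/2}\omega_j^{2A/\eps-r/2}\bigr)=O(\rho^{-1}m^{-r/2}),$$
because $\omega_j\leq C$ and its exponent is non-negative.\qed

\pf{Corollary~\ref{corH}}
We use the following result \cite[Corollary 1.4]{LMTT}. There is a constant $\beta_d>0$ such that, in any finitely generated group of growth degree at least $d$ and for any finite generating set, the ball of radius $t\in\mathbb N$ has at least $\beta_dt^d$ elements.

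Apply Theorem~\ref{main} with $\eps=2/d$. Let $I$ be one of its intervals, guided by $HP$, and put $\lambda=c|HP|^{-1/d}$ with a small $c=c(d)\in(0,1)$. Let $\Lambda$ be generated by $H$ and the $u_i$ with $\lambda N_i\geq1$. It contains all elements of norm at most $\lambda$. The ball of radius $\lfloor1/\lambda\rfloor$ in $\Lambda/H$ lies in $P$, and for small $c$ we have $\beta_d\lfloor1/\lambda\rfloor^d>|HP|$. So $\Lambda$ has growth degree less than $d$.

For $k\in I$, all $x$ with $D(T_{k-1}x,T_k)\leq\lambda$ satisfy $\Lambda T_{k-1}x=\Lambda T_k$, and so they lie in one right coset of the stabilizer of $\Lambda T_{k-1}$. By Lemma~\ref{stab} and (\ref{energy}),
$$\sum_{k\in I}\alpha_d(X_k)\leq\sum_{k\in I}\PP\bigl(D(T_{k-1}X_k,T_k)>\lambda\bigr)\leq Cc^{-2}|HP|^{2/d}.$$
Summing over the intervals, and using $\alpha_d(X_k)\leq1$ for $k\in E$, we get from (\ref{budget}) that $\sum_k\alpha_d(X_k)=O_d(\rho^{-2/d})$.\qed

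\pf{Corollary~\ref{corEM}}
Put $l=1$ in case (i) and $l=2$ in case (ii), and apply Theorem~\ref{main} with $\eps=2/(l+1)$. In both cases $G$ is torsion-free, so the groups $H_j$ are trivial. It suffices to show that an interval $I$ of length $m$ that is $C$-guided by $P$ satisfies
\begin{equation}\label{goal}
|P|\gg m^{(l+1)/2},
\end{equation}
where $\gg$ and $\ll$ hide absolute constants. Indeed, (\ref{budget}) then gives $n\ll\rho^{-2/(l+1)}$. We may assume that $m$ is large.

Let $L_1\geq L_2\geq L_3$ be the three largest of the numbers $\max\{1,N_i\}$, padded with ones if $r<3$. Then $|P|\gg L_1L_2L_3$.

Write the values of $X_k$ as $g_k$ and $y_k$, where $y_k$ is $1$ or $g_k^{-1}$ according to the model. Choose points $t_k\in T_k$ successively so that
$$t_k=w_kt_{k-1}y_k,\qquad\|w_k\|\leq c_k.$$
We have $D(T_{k-1}g_ky_k^{-1},T_{k-1})\leq2c_k$, and the permutation realizing this distance has order dividing $q!$. Hence, with $e=2\cdot q!$, the element $h_k=t_{k-1}g_k^{e}t_{k-1}^{-1}$ satisfies $\|h_k\|\leq2ec_k$.

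Let $\lambda=K/\sqrt m$, and call $k$ \emph{small} if $2ec_k\leq\lambda$. If the constant $K$ is large enough, then by (\ref{cheb}) at least $m/2$ indices are small. For one of them $h_k\neq1$, and so $L_1\geq1/\lambda$. If also $L_{l+1}\geq1/\lambda$, then (\ref{goal}) follows. So we assume that $\lambda<1/L_{l+1}$.

Let $\Lambda$ be generated by the $u_i$ with $N_i>L_{l+1}$. There are at most $l$ of them, and a word witnessing $\|g\|<1/L_{l+1}$ uses no other generator. The group $\Lambda$ is abelian: if it has two generators, then by the normal form each $u_i$ occurs in their commutator at most $CL_3/(L_1L_2)\leq C\lambda<1$ times. Consequently at most $\prod_{i\leq l}(1+2\lambda L_i)$ elements have norm at most $\lambda$.

Delete from $I$ the indices with $2ec_k\geq1/L_{l+1}$. By (\ref{cheb}) there are $O(L_{l+1}^2)$ of them, and none is small. So some run $(a,b]$ of surviving indices contains $\gg m/L_{l+1}^2$ small ones. On this run $w_k,h_k\in\Lambda$. We claim that the $h_k$ with $k\in(a,b]$ are distinct.

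In case (i) we have $y_k=1$, so $t_{k-1}\in\Lambda t_a$. As $\Lambda$ is abelian and contains $h_k$, this gives $h_k=t_ag_k^et_a^{-1}$. Moreover $\Lambda T_{k-1}=\Lambda T_k=\Lambda T_{k-1}g_k$, so all the $g_k$ of the run stabilize $\Lambda T_a$. By Lemma~\ref{stab} this stabilizer is virtually cyclic. Being torsion-free, it is cyclic. Hence the $g_k^e$ are distinct.

In case (ii), if $x^j$ commutes with $y$, then $(yxy^{-1})^j=x^j$, and so $x$ commutes with $y$. It follows that the set $\Lambda'$ of elements having a positive power in $\Lambda$ is an abelian group. It contains $t_{k-1}g_kt_{k-1}^{-1}$, and hence also $t_kt_{k-1}^{-1}=w_kt_{k-1}y_kt_{k-1}^{-1}$. Thus $t_{k-1}\in\Lambda't_a$, and again $h_k=t_ag_k^et_a^{-1}$. These elements are distinct because roots are unique. This proves the claim.

Counting the $h_k$ with small $k$, we obtain
$$m/L_{l+1}^2\ll\prod_{i\leq l}(1+2\lambda L_i).$$
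In case (i) this reads $m/L_2^2\ll\lambda L_1$, and so $|P|\gg L_1L_2\gg m/(\lambda L_2)\geq m$. In case (ii) we have $1+2\lambda L_2\leq3L_2/L_3$. Hence $m/L_3^2\ll\lambda L_1L_2/L_3$, and $|P|\gg L_1L_2L_3\gg m/\lambda\gg m^{3/2}$. This establishes (\ref{goal}).\qed

\end{document}
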